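\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Q}[thm]{Question}
\newtheorem*{introQ}{Question}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alphdefn}[alphthm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\NN{\mathbb{N}}
\def\NB{\overline{\mathbb{N}}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\G{\mathcal{G}}
\def\B{\mathfrak{B}}

\begin{document}

\title{Inner exact group bundles with exact fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the gap between inner exactness and exactness for bundles of discrete groups. We construct a Hausdorff \'etale bundle of hyperbolic groups which is inner exact but not exact, answering a question of LaLonde and Anantharaman-Delaroche in the negative. Its reduced $C^*$-algebra is a non-exact continuous field of simple exact group $C^*$-algebras. The main ingredient is a Haagerup inequality, with universal constants up to a fixed fraction of the girth, for small cancellation groups defined by suitably labelled graphs. As an application, we show that a product of two inner exact groupoids need not be inner exact. Moreover, for a convergent sequence of exact groups we use wreath products to identify what has to be added to inner exactness in order to obtain an exact $C^*$-algebra.
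\end{abstract}

\maketitle

\noindent\textit{Mathematics Subject Classification} (2020): 46L05, 22A22, 20F06, 51F30.\\
\textit{Keywords: Group bundles, Inner exactness, Strong convergence, Graphical small cancellation, Property A}

\section{Introduction}\label{sec:intro}

A discrete group is exact if its reduced crossed product functor preserves short exact sequences. This is equivalent to exactness of the reduced group $C^*$-algebra and to Yu's Property A (see \cite[Chapter 5]{BO08}), and so it ties operator algebras to large scale geometry. The definition extends to groupoids, where it has been studied systematically by Anantharaman-Delaroche \cite{AD16, AD23} and LaLonde \cite{LaL17}.

For groupoids there is also a weaker notion, which involves no coefficients. An \'etale groupoid $\G$ is \emph{inner exact} if for every invariant open set $U$ of units, with complement $Z$, the sequence
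\begin{equation}\label{EQ:inner}
0 \longrightarrow C^*_r(\G_U) \longrightarrow C^*_r(\G) \longrightarrow C^*_r(\G_Z) \longrightarrow 0
\end{equation}
is exact. Higson, Lafforgue and Skandalis \cite{HLS02} found that this can fail for a bundle of finite groups converging to a free group. In their example a ghost projection vanishes on the fibre at infinity, although it has norm one on every other fibre. Hence a bundle of exact groups need not be exact. LaLonde observed that these examples are non-exact precisely because they are not inner exact, and asked whether this is the only obstruction \cite[Question 3]{LaL17}. The problem also appears among the open questions in the survey \cite{AD23}.

\begin{introQ}
Let $\G$ be an inner exact group bundle whose fibres are all exact groups. Must $\G$ be exact?
\end{introQ}

Note that it is essential to consider group bundles. A free minimal action of a non-exact group on a compact space gives a non-exact groupoid with trivial isotropy, which is inner exact merely for lack of invariant sets. In a group bundle every open set of units is invariant, and inner exactness makes the reduced $C^*$-algebras of the fibres into a continuous field. Abstract continuous fields can behave badly with respect to exactness, as shown by Kirchberg and Wassermann \cite{KW95}. The issue is whether regular representations of groups can do the same.

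In the present paper, we answer the question. To state our results, recall that a sequence of quotients $\Gamma_n$ of a finitely generated free group $F$ \emph{converges} to a quotient $\Gamma_\infty$ if each element of $F$ is, for all large $n$, trivial in $\Gamma_n$ exactly when it is trivial in $\Gamma_\infty$. Such a sequence forms a Hausdorff \'etale group bundle over $\NB=\NN\cup\{\infty\}$. This bundle is inner exact if and only if the convergence is \emph{strong}, meaning that the reduced norms of every element of $\CC F$ converge as well (Lemma \ref{lem:inner vs strong}). The following is our main result:

\begin{alphthm}[Theorem \ref{thm:main}]\label{introthm:main}
There is a sequence of torsion-free hyperbolic groups $\Gamma_n$, converging to a free group, whose group bundle $\G$ is inner exact but not exact. The algebra $C^*_r(\G)$ is a continuous field over $\NB$ with simple exact fibres, and it is neither exact nor locally reflexive.
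\end{alphthm}

One can also arrange for all the fibres to be isomorphic to a single countable exact group (Corollary \ref{cor:constant}). Since every group is inner exact, the next result shows that inner exactness is not preserved by products, even among group bundles.

\begin{alphthm}[Theorem \ref{thm:product}]\label{introthm:product}
For the bundle $\G$ in Theorem \ref{introthm:main}, there is a finitely generated group $\Lambda$ such that $\G\times\Lambda$ is not inner exact. Moreover, the bundle formed by the wreath products $\ZZ_2\wr\Gamma_n$ is not inner exact.
\end{alphthm}

Each $\Gamma_n$ is a graphical small cancellation group defined by one expander graph $\Theta_n$. The graph $\Theta_n$ embeds in the Cayley graph of $\Gamma_n$, and this destroys exactness of the bundle. The difficulty is to prevent it from destroying inner exactness too. Operators with variable coefficients can single out a copy of $\Theta_n$, and we have to ensure that convolution operators cannot. To this end, we use labellings which do not repeat themselves locally at any scale:

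\begin{alphdefn}[Definition \ref{defn:separated}]
A reduced labelling of a graph of girth $g$ is \emph{separated} if for $1\le r<g$, two distinct non-backtracking paths of length $r$ have different labels whenever their initial vertices are at distance at most $2r$.
\end{alphdefn}

Any reduced labelling can be made separated by adding a number of colours which depends only on the degree (Proposition \ref{prop:separated}). The key estimate is then the following:

\begin{alphthm}[Theorem \ref{thm:Haagerup}]\label{introthm:Haagerup}
Let $\Gamma$ be the group defined by a separated $C'(1/12)$ labelling of a finite connected bipartite graph of girth $g\ge 12$. If $a\in\CC F$ is supported on words of length at most $r\le g/12$, then its norm in $C^*_r(\Gamma)$ is at most $(r+1)^3\|a\|_2$.
\end{alphthm}

Every hyperbolic group satisfies an inequality of this kind, with constants depending on the group. The point of Theorem \ref{introthm:Haagerup} is that the constants do not depend on the graph.

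Finally, we show that the criterion proposed in the question does detect exactness of the $C^*$-algebra once it is applied to wreath products. Hence the failure in the second half of Theorem \ref{introthm:product} is unavoidable.

\begin{alphthm}[Theorem \ref{thm:criterion}]\label{introthm:criterion}
Let $\Gamma_n\to\Gamma_\infty$ be a strongly convergent sequence in which all the groups, including the limit, are exact. Let $\G$ be its bundle. Then the following are equivalent:
\begin{enumerate}
\item the groups $\Gamma_n$ have uniform Property A;
\item the convergence is strong with coefficients in every $C^*$-algebra;
\item $C^*_r(\G)$ is exact;
\item for every finite cyclic group $K$, the bundle formed by the groups $K\wr\Gamma_n$ is inner exact.
\end{enumerate}
\end{alphthm}

Let us indicate the earlier work behind the proofs. Embedding expanders in groups is an idea of Gromov \cite{Gro03}, and we use Osajda's labellings \cite{Osa20}. Theorem \ref{introthm:Haagerup} extends Haagerup's argument for free groups \cite{Haa79}; for rapid decay under classical small cancellation, see Arzhantseva and Dru\c{t}u \cite{ArD12}. Passing from such inequalities to strong convergence by taking powers is a known device, used for instance by Louder and Magee \cite{LM22}. Our colouring is a variant of the non-repetitive colourings of \cite{AGHR02}. The closest construction is the recent one of Zhao and Dong \cite{ZD26}, who add random colours to Osajda's labelling, and separate the deep parts of the relator graphs, to obtain a single group whose reduced $C^*$-algebra is locally reflexive and non-exact. The probability estimate in Appendix \ref{app:colouring} is the same as theirs, while the condition we impose is local and holds at every scale. The operators witnessing non-exactness go back to Willett's treatment of graphs of large girth \cite{Wil11}, and Theorem \ref{introthm:criterion} rests on Sako's theorem \cite{Sak14}.

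The paper is organised as follows. Section \ref{sec:pre} collects background on group bundles, wreath products and small cancellation. In Section \ref{sec:separated}, we introduce separated labellings and prove an inequality on the defining graph, which is upgraded to Theorem \ref{introthm:Haagerup} in Section \ref{sec:Haagerup}. Section \ref{sec:examples} contains the proofs of Theorems \ref{introthm:main} and \ref{introthm:product}, and Section \ref{sec:criterion} that of Theorem \ref{introthm:criterion}. We pose some questions in Section \ref{sec:questions}, and construct separated labellings in Appendix \ref{app:colouring}.

\section{Preliminaries}\label{sec:pre}

\subsection{Standard notation}
We write $\chi_A$ both for the characteristic function of a set $A$ and for the corresponding projection. Tensor products of $C^*$-algebras are minimal, and $\ZZ_2$ is the group of order two.

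An \emph{alphabet} is a finite set $S$ with a fixed-point-free involution $s\mapsto s^{-1}$. The reduced words over $S$ form a free group $F$. A \emph{marked group} is a quotient $\Gamma$ of $F$. Its Cayley graph has an edge labelled $s$ from $x$ to $xs$ for all $x\in\Gamma$ and $s\in S$, and $B(x,r)$ denotes a closed ball in this graph.

We realise $C^*_r(\Gamma)$ through the right regular representation $(\rho_\Gamma(w)\xi)(x)=\xi(xw)$. For a $C^*$-algebra $B$ and a finite sum $a=\sum_w w\otimes a(w)\in\CC F\otimes B$, we denote by $\|a\|_\Gamma$ the norm of its image in $C^*_r(\Gamma)\otimes B$. The \emph{radius} of $a$ is the largest length of a word $w$ with $a(w)\ne0$. When $B=\CC$, we denote by $\|a\|_2$ the norm of $a$ in $\ell^2(F)$, so that $\|a\|_2\le\|a\|_F$.

\subsection{Group bundles and exactness}\label{ssec:bundles}
Let $\Gamma_n\to\Gamma_\infty$ be a convergent sequence of marked groups. Its \emph{bundle} is
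\[
\G:=\bigsqcup_{n\in\NB}\{n\}\times\Gamma_n,
\]
with the quotient topology from $\NB\times F$. For each $w\in F$, the set of $n$ such that $w$ is trivial in $\Gamma_n$ is clopen in $\NB$. It follows that $\G$ is a second countable, locally compact, Hausdorff and \'etale groupoid with unit space $\NB$. The algebra $C_c(\G)$ is spanned by the products $fw$ with $f\in C(\NB)$ and $w\in F$. Each $x\in C^*_r(\G)$ has images $x_n\in C^*_r(\Gamma_n)$ for $n\in\NB$, and $\|x\|=\sup_n\|x_n\|$.

For $a\in\CC F$ and $k\in\NN$, the canonical trace of $(a^*a)^k$ in $\Gamma_n$ eventually equals its trace in $\Gamma_\infty$. Hence we always have $\liminf_n\|a\|_{\Gamma_n}\ge\|a\|_{\Gamma_\infty}$.

\begin{defn}
We say that $\Gamma_n\to\Gamma_\infty$ \emph{strongly with coefficients in $B$} if
\[
\limsup_n\|a\|_{\Gamma_n}\le\|a\|_{\Gamma_\infty}\quad\text{for all } a\in\CC F\otimes B.
\]
For $B=\CC$, we simply say that $\Gamma_n\to\Gamma_\infty$ \emph{strongly}.
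\end{defn}

The following is well known (cf. \cite{AD16}), and we include the short proof.

\begin{lem}\label{lem:inner vs strong}
The bundle $\G$ is inner exact if and only if $\Gamma_n\to\Gamma_\infty$ strongly. In this case, the function $n\mapsto\|x_n\|$ is continuous on $\NB$ for every $x\in C^*_r(\G)$.
\end{lem}

\begin{proof}
Assume strong convergence. Then $n\mapsto\|x_n\|$ is continuous for $x\in C_c(\G)$, and hence for all $x\in C^*_r(\G)$ by density. If $x$ maps to zero in $C^*_r(\G_Z)$, then this function belongs to $C_0(U)$, where $U=\NB\setminus Z$. So $x$ is a limit of elements $fx$ with $f\in C_c(U)$, and these lie in $C^*_r(\G_U)$.

Conversely, assume that (\ref{EQ:inner}) is exact for $U=\NN$. Then $\|x_\infty\|$ is the distance from $x$ to $C^*_r(\G_\NN)=\bigoplus_{n\in\NN}C^*_r(\Gamma_n)$, which is at least $\limsup_n\|x_n\|$.
\end{proof}

A groupoid is \emph{exact} if its reduced crossed product functor preserves short exact sequences. Applying this to trivial actions shows that the reduced $C^*$-algebra of an exact groupoid is exact (see \cite{AD16, LaL17}). We also need the following facts.

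\begin{prop}\label{prop:Cstar}
Let $I$ be an ideal in a $C^*$-algebra $A$, and consider the sequences
\begin{equation}\label{EQ:tensor}
0\longrightarrow I\otimes B\longrightarrow A\otimes B\longrightarrow (A/I)\otimes B\longrightarrow0 .
\end{equation}
\begin{enumerate}
\item If $A$ is exact, then it is locally reflexive. If $A$ is locally reflexive, then \eqref{EQ:tensor} is exact for every $C^*$-algebra $B$.
\item If $I$ and $A/I$ are exact and \eqref{EQ:tensor} is exact for every $B$, then $A$ is exact.
\end{enumerate}
\end{prop}

Part (1) is due to Kirchberg and to Effros and Haagerup \cite{EH85}; see \cite[Chapter 9]{BO08}. Part (2) follows by applying the nine lemma to the tensor product of $0\to I\to A\to A/I\to0$ with an arbitrary short exact sequence.

\begin{cor}\label{cor:coefficients}
Assume that $\Gamma_n\to\Gamma_\infty$ strongly.
\begin{enumerate}
\item If $C^*_r(\G)$ is locally reflexive, then the convergence is strong with coefficients in every $C^*$-algebra.
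\item If the convergence is strong with coefficients in every $C^*$-algebra and $\Gamma_n$ is exact for all $n\in\NB$, then $C^*_r(\G)$ is exact.
\end{enumerate}
\end{cor}

\begin{proof}
Take $A=C^*_r(\G)$ and $I=\bigoplus_{n\in\NN}C^*_r(\Gamma_n)$, so that $A/I=C^*_r(\Gamma_\infty)$ by Lemma \ref{lem:inner vs strong}. An element $x\in A\otimes B$ satisfies $\|x\|=\sup_n\|x_n\|$. It belongs to $I\otimes B$ if and only if $x_\infty=0$ and $\|x_n\|\to0$. As in Lemma \ref{lem:inner vs strong}, the sequence (\ref{EQ:tensor}) is therefore exact if and only if the convergence is strong with coefficients in $B$. Now apply Proposition \ref{prop:Cstar}.
\end{proof}

\subsection{Wreath products}\label{ssec:wreath}
Let $K$ be a finite cyclic group with dual $\widehat K$. We mark $K\wr\Gamma=(\bigoplus_\Gamma K)\rtimes\Gamma$ by $S$ together with a generator of $K$. If $\Gamma_n\to\Gamma_\infty$, then $K\wr\Gamma_n\to K\wr\Gamma_\infty$.

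The Fourier transform identifies $C^*_r(K\wr\Gamma)$ with $C(\widehat K^\Gamma)\rtimes_r\Gamma$. Each $\omega\in\widehat K^\Gamma$ gives a representation $\pi_\omega$ on $\ell^2(\Gamma)$, defined by
\[
\pi_\omega(w)=\rho_\Gamma(w),\qquad(\pi_\omega(f)\xi)(x)=f(x^{-1}\omega)\,\xi(x),
\]
where $(x^{-1}\omega)(y)=\omega(xy)$. The reduced norm is the supremum of the norms in these representations. Given words $w_1,\dots,w_k$, any function of $\omega(w_1),\dots,\omega(w_k)$ is a linear combination of characters. Hence it is given by one element of the group algebra of the marking free group, which makes sense for all $\Gamma$ at once.

\subsection{Graphical small cancellation}\label{ssec:sc}
From now on, all paths are oriented and non-backtracking. A path $p$ has length $|p|$, initial vertex $o(p)$ and terminal vertex $t(p)$.

A \emph{labelling} of a graph $\Theta$ assigns a letter $\ell(e)\in S$ to each oriented edge, in such a way that reversing the edge inverts the letter. It is \emph{reduced} if distinct edges leaving the same vertex have distinct labels. In this case the label $\ell(p)$ of a path is a reduced word, and $p$ is determined by $o(p)$ and $\ell(p)$. We denote by $\Gamma(\Theta)$ the quotient of $F$ by the normal closure of the labels of closed paths.

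A \emph{piece} is a path which has the same label as a different path in $\Theta$. A reduced labelling is $C'(\lambda)$ if every piece has length less than $\lambda$ times the girth of the component containing it.

\begin{prop}[{\cite[Theorem 2.7]{Osa20}}]\label{prop:Osajda}
Let $0<\lambda\le1/6$, and let $\Theta_n$ be finite connected graphs of uniformly bounded degree and of girth $g_n$. Assume that $\sup_n\operatorname{diam}(\Theta_n)/g_n<\infty$ and that $1<\lfloor\lambda g_n\rfloor<\lfloor\lambda g_{n+1}\rfloor$ for all $n$. Then $\bigsqcup_n\Theta_n$ has a $C'(\lambda)$ labelling over a finite alphabet.
\end{prop}

We use the following standard consequences of small cancellation.

\begin{prop}\label{prop:sc}
Let $\Theta$ be a graph with a $C'(1/6)$ labelling, and let $X$ be the Cayley graph of $\Gamma(\Theta)$.
\begin{enumerate}
\item Every label-preserving map from a component of $\Theta$ to $X$ is an isometric embedding, and its image contains every geodesic of $X$ joining two of its vertices.
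\item If $\Theta$ is finite and connected of girth $g$, then $\Gamma(\Theta)$ is torsion-free and hyperbolic, and no non-empty reduced word of length less than $g$ is trivial in it.
\item Let $\gamma,\gamma'$ be distinct geodesics in $X$ from $x$ to $y$ with no other common vertex. Then there are initial segments $\alpha$ of $\gamma$ and $\alpha'$ of $\gamma'$, and a path $q$ from $t(\alpha)$ to $t(\alpha')$, such that $\alpha q\alpha'^{-1}$ carries the label of a simple closed path in $\Theta$, and $q$ is either trivial or carries the label of a piece in that closed path.
\end{enumerate}
\end{prop}

For (2) see \cite[Theorem 1]{Oll06}, and for (1) and (3) see \cite[Section 2]{GS18}. Part (3) comes from Strebel's classification \cite{Str90}: the bigon bounds either a single face or a ladder of faces whose rungs are pieces, and $\alpha q\alpha'^{-1}$ is the boundary of the face at $x$.

\section{Separated labellings}\label{sec:separated}

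In this section, we show that a separated labelling makes convolution operators small on the defining graph, however well that graph expands.

\begin{defn}\label{defn:separated}
A reduced labelling of a graph of girth $g$ is \emph{separated} if $\ell(p)\ne\ell(p')$ whenever $p\ne p'$ are paths of the same length $r$, with $1\le r<g$ and $d(o(p),o(p'))\le2r$.
\end{defn}

By reversing paths, the same conclusion holds when $d(t(p),t(p'))\le2r$.

Given a labelling $\ell_0$ over $S_0$ and a colouring $c$ of the unoriented edges by $\{1,\dots,Q\}$, the \emph{refined labelling} is $\ell(e)=(\ell_0(e),c(e))$. Its alphabet is $S_0\times\{1,\dots,Q\}$, with $(s,i)^{-1}=(s^{-1},i)$. Refining creates no new pieces, so it preserves the condition $C'(\lambda)$. The following is proved in Appendix \ref{app:colouring}.

\begin{prop}\label{prop:separated}
Let $d\ge2$. Every reduced labelling of a finite simple graph of degree at most $d$ has a separated refinement with $Q=256d^8$ colours.
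\end{prop}

Here is the estimate for which Definition \ref{defn:separated} is designed:

\begin{lem}\label{lem:graph}
Let $\Theta$ be a finite graph of girth $g$ with a separated labelling, and let $1\le m<g/2$. Let $b\ge0$ be a function on the reduced words of length $m$, and let $\xi,\eta\ge0$ be functions on the vertices of $\Theta$. Then
\[
\sum_{|p|=m}b(\ell(p))\,\xi(o(p))\,\eta(t(p))\le\|b\|_2\|\xi\|_2\|\eta\|_2 .
\]
\end{lem}

\begin{proof}
Write $b(p)=b(\ell(p))$. All sums below run over the paths of length $m$ with $b(p)>0$. Define non-negative functions $u,v$ on the vertices by
\[
u(x)^2=\sum_{o(p)=x}b(p)^2,\qquad v(y)^2=\sum_{t(p)=y}b(p)^2 .
\]
Fix a vertex $x$. Since $2m<g$, distinct paths of length $m$ from $x$ have distinct terminal vertices. Hence $\sum_{o(p)=x}v(t(p))^2$ is a sum of terms $b(p')^2$ over pairwise distinct paths $p'$, all of which end in $B(x,m)$. These paths have pairwise distinct labels because the labelling is separated. So the sum is at most $\|b\|_2^2$, and the Cauchy--Schwarz inequality gives
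\[
\sum_{o(p)=x}b(p)\,v(t(p))\le\|b\|_2\,u(x).
\]
By symmetry, $\sum_{t(p)=y}b(p)\,u(o(p))\le\|b\|_2\,v(y)$ for every vertex $y$. Using Cauchy--Schwarz once more, the square of the sum in the statement is at most
\[
\Big(\sum_p b(p)\frac{v(t(p))}{u(o(p))}\,\xi(o(p))^2\Big)\Big(\sum_p b(p)\frac{u(o(p))}{v(t(p))}\,\eta(t(p))^2\Big)\le\|b\|_2^2\|\xi\|_2^2\|\eta\|_2^2,
\]
which concludes the proof.
\end{proof}

\section{A Haagerup inequality below the girth}\label{sec:Haagerup}

Throughout this section, let $\Theta$ be a finite connected bipartite graph of girth $g\ge12$ with a separated $C'(1/12)$ labelling. Let $X$ be the Cayley graph of $\Gamma=\Gamma(\Theta)$. The following is the main result of the section:

\begin{thm}\label{thm:Haagerup}
Let $r\le g/12$ be a non-negative integer. If $a\in\CC F$ is supported on words of length exactly $r$, then
\[
\|a\|_\Gamma\le\binom{r+2}{2}\|a\|_2 .
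\]
Consequently, $\|a\|_\Gamma\le(r+1)^3\|a\|_2$ for every $a\in\CC F$ of radius at most $r$.
\end{thm}

In a tree, a path first moves towards the root and then away from it. To prove Theorem \ref{thm:Haagerup}, we show that a short path in $X$ behaves in the same way, apart from one middle segment which stays in a single copy of $\Theta$.

\subsection{Branching vertices}
A \emph{cell} is the image of a label-preserving map $\Theta\to X$. By Proposition \ref{prop:sc}(1), each cell is isomorphic to $\Theta$ as a labelled graph. Set $R:=\lfloor g/6\rfloor$, and note that $R\ge g/12$.

\begin{lem}\label{lem:overlap}
Two cells containing a common path of length $R$ coincide.
\end{lem}

\begin{proof}
The two preimages of the path in $\Theta$ have the same label and are too long to be pieces, so they are equal. Hence the two maps $\Theta\to X$ agree at a vertex. As they preserve labels and $\Theta$ is connected, they agree everywhere.
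\end{proof}

Let $|x|$ be the distance in $X$ from $x$ to the identity. Since $\Theta$ is bipartite, all relators have even length, and $|x|$ changes by exactly one along every edge. An oriented edge or path is \emph{descending} if $|x|$ decreases along it. A vertex is \emph{branching} if at least two descending edges leave it.

\begin{lem}\label{lem:cell}
Let $x$ be a branching vertex. Then $|x|\ge2R$, and there is a unique cell $C(x)$ containing every descending path of length at most $2R$ which starts at $x$.
\end{lem}

\begin{proof}
Take geodesics $\gamma,\gamma'$ from $x$ to the identity with different first edges. Truncate them at their first common vertex after $x$, and let $\alpha,\alpha',q$ be given by Proposition \ref{prop:sc}(3). The closed path $\alpha q\alpha'^{-1}$ lies in a cell $C$, and
\[
|\alpha|+|\alpha'|+|q|\ge g,\qquad\big||\alpha|-|\alpha'|\big|\le|q|<g/12 .
\]
So both $|\alpha|$ and $|\alpha'|$ are at least $g/2-|q|\ge2R$. Hence $|x|\ge2R$, and $C$ contains the first $2R$ edges of $\gamma$ and of $\gamma'$.

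Any descending path from $x$ extends to a geodesic $\gamma''$ ending at the identity. Its first edge differs from that of $\gamma$ or from that of $\gamma'$, say the former. By the above, some cell contains the first $2R$ edges of both $\gamma$ and $\gamma''$. This cell equals $C$ by Lemma \ref{lem:overlap}, which also gives uniqueness.
\end{proof}

If $|x|$ has a local maximum at an interior vertex of a path, then that vertex is branching. Hence a path with no interior branching vertex first descends and then ascends, where either part may be trivial.

\begin{lem}\label{lem:same cell}
Let $\gamma$ be a path of length at most $R$ between branching vertices $x$ and $y$. Then $C(x)=C(y)$, and this cell contains $\gamma$.
\end{lem}

\begin{proof}
By subdividing, we may assume that $\gamma$ has no interior branching vertex. So it descends from $x$ to a vertex $z$, and then ascends to $y$. As $|z|\ge|x|-R\ge R$, there is a descending path $\delta$ of length $R$ from $z$. By Lemma \ref{lem:cell}, the cell $C(x)$ contains $\delta$ and the part of $\gamma$ between $x$ and $z$. Likewise $C(y)$ contains $\delta$ and the remaining part of $\gamma$. Now apply Lemma \ref{lem:overlap}.
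\end{proof}

\subsection{Decomposing short paths}
Fix an integer $0\le r\le g/12$. For a cell $C$, denote
\[
U_C:=\bigcup\{B(x,r): x\text{ is branching and }C(x)=C\}.
\]
Since $2r\le R$, Lemma \ref{lem:same cell} shows that \emph{the sets $U_C$ are pairwise disjoint}. For every vertex $x\ne1$ choose a descending edge leaving $x$, and let $\theta(x)$ be its terminal vertex. We put $\theta(1)=1$.

\begin{lem}\label{lem:decomposition}
Let $\gamma=(x_0,\dots,x_r)$ be a path in $X$. Then there are $i,j\ge0$ with $i+j\le r$ such that:
\begin{enumerate}
\item $x_k=\theta^k(x_0)$ for $0\le k\le i$, and $x_{r-k}=\theta^k(x_r)$ for $0\le k\le j$;
\item the middle path $(x_i,\dots,x_{r-j})$ is either trivial, or lies in some cell $C$ and has both endpoints in $U_C$.
\end{enumerate}
\end{lem}

\begin{proof}
A descending edge leaving a non-branching vertex must be the chosen one. So if $\gamma$ has no branching vertex, we can take $x_i=x_{r-j}$ to be its lowest vertex.

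Otherwise, let $x_\mu$ and $x_\nu$ be the first and the last branching vertices of $\gamma$. By Lemma \ref{lem:same cell}, the cell $C=C(x_\mu)=C(x_\nu)$ contains the part of $\gamma$ between them. The path $(x_0,\dots,x_\mu)$ descends to a vertex $x_i$ and then ascends. Its descending part uses the chosen edges, and its ascending part lies in $C$ by Lemma \ref{lem:cell}. Treating $(x_r,\dots,x_\nu)$ in the same way yields $j$. Finally, all of $\gamma$ lies in $B(x_\mu,r)\subseteq U_C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Haagerup}]
Let $a$ be supported on words of length $r$. Replacing all functions by their absolute values, it suffices to estimate
\[
\langle\rho_\Gamma(a)\eta,\xi\rangle=\sum_{|\gamma|=r}a(\ell(\gamma))\,\xi(o(\gamma))\,\eta(t(\gamma))
\]
for $a\ge0$ and non-negative unit vectors $\xi,\eta\in\ell^2(\Gamma)$. Here $\gamma$ runs over the paths in $X$. Assign to each $\gamma$ one pair $(i,j)$ as in Lemma \ref{lem:decomposition}. There are $\binom{r+2}{2}$ possible pairs, so it is enough to show that the paths assigned to a given pair contribute at most $\|a\|_2$.

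Fix $(i,j)$ and put $m=r-i-j$. For reduced words $w$ of length $m$ and $y\in\Gamma$, define non-negative functions by
\[
b(w)^2=\sum_{u,v}a(uwv)^2,\qquad\xi'(y)^2=\sum_{\theta^i(x)=y}\xi(x)^2,\qquad\eta'(y)^2=\sum_{\theta^j(x)=y}\eta(x)^2,
\]
where the first sum is over the words $u,v$ of lengths $i,j$ for which $uwv$ is reduced. Then $\|b\|_2=\|a\|_2$ and $\|\xi'\|_2=\|\eta'\|_2=1$.

Consider the paths $\gamma$ assigned to $(i,j)$ which have a given middle path $\sigma$. Such a path is determined by its label, which has the form $u\ell(\sigma)v$. By Lemma \ref{lem:decomposition}(1) it is also determined by its two endpoints, which satisfy $\theta^i(o(\gamma))=o(\sigma)$ and $\theta^j(t(\gamma))=t(\sigma)$. By Cauchy--Schwarz, the total contribution of these paths is at most
\begin{equation}\label{EQ:middle}
b(\ell(\sigma))\,\xi'(o(\sigma))\,\eta'(t(\sigma)).
\end{equation}

It remains to sum (\ref{EQ:middle}) over $\sigma$. If $m=0$, the sum is at most $\|a\|_2\langle\xi',\eta'\rangle\le\|a\|_2$. If $m\ge1$, each $\sigma$ lies in a cell $C$ and has its endpoints in $U_C$. Applying Lemma \ref{lem:graph} in every cell, we bound the sum by
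\[
\|b\|_2\sum_C\|\chi_{U_C}\xi'\|_2\,\|\chi_{U_C}\eta'\|_2\le\|b\|_2=\|a\|_2,
\]
since the sets $U_C$ are disjoint. This proves the first inequality. The second follows by splitting $a$ according to word length, as $\sum_{k=0}^r\binom{k+2}{2}=\binom{r+3}{3}\le(r+1)^3$.
\end{proof}

Taking powers, we obtain a comparison with the free group:

\begin{cor}\label{cor:powers}
Let $a\in\CC F\otimes M_N(\CC)$ have radius at most $r$, and let $k\ge1$ be an integer with $2kr\le g/12$. Then
\[
\|a\|_\Gamma\le\big(N^2(2kr+1)^3\big)^{1/(2k)}\,\|a\|_F .
\]
\end{cor}

\begin{proof}
Each of the $N^2$ entries of $(a^*a)^k$ has radius at most $2kr$ and $\ell^2$-norm at most $\|(a^*a)^k\|_F=\|a\|_F^{2k}$. Hence Theorem \ref{thm:Haagerup} gives
$\|a\|_\Gamma^{2k}=\|(a^*a)^k\|_\Gamma\le N^2(2kr+1)^3\|a\|_F^{2k}$.
\end{proof}

\section{The counterexamples}\label{sec:examples}

\subsection{The construction}
By \cite{LPS88}, there is an expander sequence of connected, bipartite and $6$-regular graphs $\Theta_n$ whose girths $g_n$ tend to infinity and for which $\operatorname{diam}(\Theta_n)/g_n$ is bounded. Passing to a subsequence, we may apply Proposition \ref{prop:Osajda} with $\lambda=1/12$. We then refine the labelling of each $\Theta_n$ using Proposition \ref{prop:separated}. This yields a $C'(1/12)$ labelling of $\bigsqcup_n\Theta_n$, over a single finite alphabet $S$, which is separated on every component. Set
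\[
\Gamma_n:=\Gamma(\Theta_n),\qquad M:=\Gamma\Big(\bigsqcup_n\Theta_n\Big),\qquad\Lambda:=\ZZ_2\wr M .
\]
By Proposition \ref{prop:sc}(2), the groups $\Gamma_n$ are torsion-free and hyperbolic, and they converge to $\Gamma_\infty:=F$. Let $\G$ be their bundle.

\begin{prop}\label{prop:inner exact}
We have $\Gamma_n\to F$ strongly, and hence $\G$ is inner exact.
\end{prop}

\begin{proof}
Let $a\in\CC F$ have radius $r$. For each fixed $k$, Corollary \ref{cor:powers} applies to all large $n$ and gives
$\limsup_n\|a\|_{\Gamma_n}\le(2kr+1)^{3/(2k)}\|a\|_F$.
Let $k\to\infty$ and apply Lemma \ref{lem:inner vs strong}.
\end{proof}

\subsection{Detecting the expanders}
Now we use lamps to recover the graphs $\Theta_n$. Recall that the adjacency operator of a forest of degree at most $6$ has norm at most $2\sqrt5$, since each component is a subgraph of the $6$-regular tree. In contrast, the adjacency operator of a graph with a finite $6$-regular subgraph has norm at least $6$.

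\begin{thm}\label{thm:product}
Neither $\ZZ_2\wr\Gamma_n\to\ZZ_2\wr F$ nor $\Gamma_n\times\Lambda\to F\times\Lambda$ converges strongly. Hence neither the bundle of the groups $\ZZ_2\wr\Gamma_n$ nor $\G\times\Lambda$ is inner exact.
\end{thm}

\begin{proof}
Let $\Gamma$ be any marked group. We use the notation of Section \ref{ssec:wreath}, and identify configurations $\omega$ with subsets $A\subseteq\Gamma$. Let $e$ be the characteristic function of
\[
\big\{A\subseteq\Gamma:\ 1\in A\ \text{ and }\ |\{s\in S:s\in A\}|\le6\big\}.
\]
It depends only on the coordinates at $1$ and at the letters, so it is given by the same formula for all $\Gamma$. We have $\pi_A(e)=\chi_{A'}$, where $A'$ consists of those $x\in A$ such that $xs\in A$ for at most six letters $s$. If $\Gamma$ is $\Gamma_n$ or $M$, and $A$ is the vertex set of a label-preserving image of $\Theta_n$, then $A'=A$. Indeed, by Proposition \ref{prop:sc}(1) every edge of the Cayley graph joining two vertices of $A$ belongs to that image.

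First consider $y:=\sum_{s\in S}ese$. The operator $\pi_A(y)$ is the adjacency operator of the subgraph of the Cayley graph induced on $A'$. For $\Gamma=F$, this is always a forest of degree at most $6$. For $\Gamma=\Gamma_n$ and $A$ as above, it is a copy of $\Theta_n$. Therefore
\[
\|y\|_{\ZZ_2\wr F}\le2\sqrt5<6\le\|y\|_{\ZZ_2\wr\Gamma_n}\quad\text{for all }n\in\NN.
\]

Next consider $z:=\sum_{s\in S}s\otimes ese\in\CC F\otimes\CC\Lambda$. For $A\subseteq M$, the operator $(\rho_\Gamma\otimes\pi_A)(z)$ is the adjacency operator of the graph on $\Gamma\times A'$ in which $(x,x')$ is joined to $(xs,x's)$ whenever $x's\in A'$. This graph has degree at most $6$. For $\Gamma=F$ it is a forest, because a cycle would spell a non-empty reduced word which is trivial in $F$. For $\Gamma=\Gamma_n$, choose label-preserving maps $f$ and $f'$ from $\Theta_n$ to the Cayley graphs of $\Gamma_n$ and $M$, and let $A$ be the vertex set of $f'(\Theta_n)$. Then $(f,f')$ embeds $\Theta_n$ in our graph. Therefore
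\begin{equation}\label{EQ:gap}
\|z\|_{F\times\Lambda}\le2\sqrt5<6\le\|z\|_{\Gamma_n\times\Lambda}\quad\text{for all }n\in\NN.
\end{equation}
The last statement follows from Lemma \ref{lem:inner vs strong}, since $\G\times\Lambda$ is the bundle of the groups $\Gamma_n\times\Lambda$.
\end{proof}

Combining the above, we reach our main result:

\begin{thm}\label{thm:main}
The bundle $\G$ is inner exact and its fibres are exact groups, but $\G$ is not exact. The algebra $C^*_r(\G)$ is a continuous field over $\NB$ with simple exact fibres, and it is neither exact nor locally reflexive.
\end{thm}

\begin{proof}
Inner exactness and continuity follow from Proposition \ref{prop:inner exact} and Lemma \ref{lem:inner vs strong}. The fibres are exact because they are hyperbolic (see \cite[Section 5.3]{BO08}). As $|S|>9$, Theorem \ref{thm:Haagerup} gives $\|\sum_{s\in S}s\|_{\Gamma_n}\le3\sqrt{|S|}<|S|$, so they are non-amenable. Being torsion-free and non-elementary hyperbolic, they have simple reduced $C^*$-algebras \cite{dlH88}.

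By (\ref{EQ:gap}), the convergence $\Gamma_n\to F$ is not strong with coefficients in $C^*_r(\Lambda)$. Hence $C^*_r(\G)$ is not locally reflexive by Corollary \ref{cor:coefficients}(1), and so it is not exact. Consequently, $\G$ is not exact.
\end{proof}

\begin{cor}\label{cor:constant}
There is an inner exact but non-exact Hausdorff \'etale group bundle over $\NB$ whose fibres are all isomorphic to one countable exact group.
\end{cor}

\begin{proof}
Let $H$ be the direct sum of countably infinitely many copies of each $\Gamma_n$, for $n\in\NB$. Then $H$ is exact, and every fibre $\Gamma_n\times H$ of $\G\times H$ is isomorphic to $H$. The sequences (\ref{EQ:inner}) for $\G\times H$ are obtained from those for $\G$ by tensoring with the exact algebra $C^*_r(H)$, so they are exact. On the other hand, $C^*_r(\G\times H)$ contains $C^*_r(\G)$, and hence it is not exact.
\end{proof}

\begin{rem}
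We can also locate the size of the matrix coefficients needed to detect the expanders. Let $a_n\in\CC F\otimes M_{N_n}(\CC)$ have radius at most $r$, where $r\ge1$ and $\log N_n=o(g_n)$. Taking $k=\lfloor g_n/(24r)\rfloor$ in Corollary \ref{cor:powers} gives $\|a_n\|_{\Gamma_n}\le(1+o(1))\|a_n\|_F$. This fails for $\log N_n=O(g_n)$. Indeed, let $b_s$ be the matrix on $\ell^2(\Theta_n)$ recording the edges labelled $s$. As in Theorem \ref{thm:product}, the element $\sum_s s\otimes b_s$ has norm at least $6$ over $\Gamma_n$ and at most $2\sqrt5$ over $F$.
\end{rem}

\section{Inner exactness vs uniform Property A}\label{sec:criterion}

In this section, we return to an arbitrary convergent sequence $\Gamma_n\to\Gamma_\infty$. We say that the groups have \emph{uniform Property A} if the coarse disjoint union $Y$ of all balls around the identity in all the $\Gamma_n$, for $n\in\NB$, has Property A.

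An operator $T$ on $\ell^2(\Gamma)\otimes H$ has \emph{propagation at most $R$} if its matrix entries vanish at all pairs of points at distance greater than $R$. We write
\[
\|T\|_{(D)}:=\sup_{x\in\Gamma}\|T\chi_{B(x,D)}\|.
\]

\begin{prop}[{\cite[Proposition 3.1 and Theorem 4.1]{Sak14}}]\label{prop:Sako}
Let $H$ be either $\CC$ or $\ell^2(\NN)$. The groups $\Gamma_n$ have uniform Property A if and only if for all $R>0$ and $c<1$ there is $D>0$ such that $\|T\|_{(D)}\ge c\|T\|$ for every $n\in\NB$ and every operator $T$ on $\ell^2(\Gamma_n)\otimes H$ of propagation at most $R$.
\end{prop}

Sako proves this for a single space of bounded geometry, and the form above follows by applying it to $Y$. Indeed, the norm of an operator on a group is the limit of the norms of its compressions to balls. Conversely, an operator of propagation at most $R$ on $Y$ is the direct sum of a block on a fixed finite set and of blocks on single balls. Taking a constant sequence, we also have the localisation property for each individual exact group.

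\begin{thm}\label{thm:criterion}
Assume that $\Gamma_n\to\Gamma_\infty$ strongly and that $\Gamma_n$ is exact for every $n\in\NB$. Let $\G$ be the associated bundle. Then the following are equivalent:
\begin{enumerate}
\item the groups $\Gamma_n$ have uniform Property A;
\item $\Gamma_n\to\Gamma_\infty$ strongly with coefficients in every $C^*$-algebra;
\item $C^*_r(\G)$ is exact;
\item $K\wr\Gamma_n\to K\wr\Gamma_\infty$ strongly for every finite cyclic group $K$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $W_R$ denote the set of reduced words of length at most $R$. Note that an operator $T$ on $\ell^2(\Gamma)$ of norm one and propagation at most $R$ can be written as
\begin{equation}\label{EQ:expansion}
T=\sum_{w\in W_R}f_w\,\rho_\Gamma(w)\quad\text{with } f_w\in\ell^\infty(\Gamma),\ \|f_w\|_\infty\le1 .
\end{equation}

``(2) $\Leftrightarrow$ (3)'' follows from Corollary \ref{cor:coefficients} and Proposition \ref{prop:Cstar}(1).

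``(1) $\Rightarrow$ (2), (4)'': Let $a\in\CC F\otimes B$ have radius $R$. We may assume that $B$ is separable and acts faithfully on $\ell^2(\NN)$. Given $c<1$, take $D$ from Proposition \ref{prop:Sako}. The number $\|(\rho_{\Gamma_n}\otimes\mathrm{id})(a)\|_{(D)}$ depends only on the labelled ball of radius $D+R$ in $\Gamma_n$, so for large $n$ it is at most $\|a\|_{\Gamma_\infty}$. Hence $c\limsup_n\|a\|_{\Gamma_n}\le\|a\|_{\Gamma_\infty}$, which gives (2). For (4), apply the same argument to $\sup_\omega\|\pi_\omega(a)\|_{(D)}$, which again depends only on a ball of fixed radius.

``(2) $\Rightarrow$ (1)'': Assume that (1) fails. Then there are $R>0$, $c<1$ and operators $T_k$ on $\ell^2(\Gamma_{n_k})$, of norm one and propagation at most $R$, with $\|T_k\|_{(k)}\le c$. As each group is exact, no index occurs infinitely often among the $n_k$. So we may assume that $n_k\in\NN$ and $n_k\to\infty$. Expand $T_k$ as in (\ref{EQ:expansion}), with coefficients $f_{k,w}$, and consider the operator
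\[
Z_k:=\sum_{w\in W_R}\rho_{\Gamma_\infty}(w)\otimes f_{k,w}\,\rho_{\Gamma_{n_k}}(w)\quad\text{on }\ell^2(\Gamma_\infty)\otimes\ell^2(\Gamma_{n_k}).
\]

Fix $c<c'<1$, and choose $D$ for $R$, $c'$ and the exact group $\Gamma_\infty$. For large $k$, the labelled balls of radius $D+R$ around the identity in $\Gamma_\infty$ and $\Gamma_{n_k}$ are identified by a map $x\mapsto\bar x$. The sets $\{(x,h\bar x):x\in B(1,D+R)\}$, for $h\in\Gamma_{n_k}$, partition $B(1,D+R)\times\Gamma_{n_k}$. With respect to this partition, $Z_k\chi_{B(1,D)}$ is the direct sum of the operators $T_k\chi_{B(h,D)}$. As $Z_k$ commutes with left translations of $\Gamma_\infty$, there is $k_0$ such that $\|Z_k\|_{(D)}\le c$, and hence $\|Z_k\|\le c/c'$, for all $k\ge k_0$.

Now take $B=\prod_{k\ge k_0}\B(\ell^2(\Gamma_{n_k}))$ and $a=\sum_{w\in W_R}w\otimes(f_{k,w}\,\rho_{\Gamma_{n_k}}(w))_k$. Then $\|a\|_{\Gamma_\infty}=\sup_{k\ge k_0}\|Z_k\|<1$. However, on the diagonal of $\Gamma_{n_k}\times\Gamma_{n_k}$ the element $a$ acts as $T_k$, so $\|a\|_{\Gamma_{n_k}}\ge1$ for $k\ge k_0$. This contradicts (2).

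``(4) $\Rightarrow$ (1)'': Fix $R>0$ and $0<\varepsilon<1/5$. Choose $D$ such that $\|T\|\le(1+\varepsilon)\|T\|_{(D)}$ for all $T$ on $\ell^2(\Gamma_\infty)$ of propagation at most $R$. Let $E$ be a finite $(\varepsilon/|W_R|)$-dense subset of the unit disc. Take a cyclic group $K$ and a bijection between $\widehat K$ and $E^{W_R}$. For any marked group $\Gamma$, a configuration $\omega\in\widehat K^\Gamma$ is then a family of $E$-valued functions $(f_w)_{w\in W_R}$. The corresponding sum $T_\omega$ in (\ref{EQ:expansion}) equals $\pi_\omega(t)$, for one element $t$ which does not depend on $\Gamma$ or $\omega$.

Put $\kappa=1-4\varepsilon$. On $\Gamma_\infty$, let $e$ be the characteristic function of the set of $\omega$ with $\|T_\omega\chi_{B(1,2D)}\|\le\kappa$. It depends only on the coordinates in $B(1,2D+R)$, and we express it using fixed words for the points of this ball. For $n=\infty$ and for all large $n$, we then have
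\[
\pi_\omega(te)=T_\omega\chi_{Z(\omega)},\quad\text{where } Z(\omega)=\{x\in\Gamma_n:\|T_\omega\chi_{B(x,2D)}\|\le\kappa\}.
\]
A ball of radius $D$ containing a point $x\in Z(\omega)$ lies in $B(x,2D)$. Hence $\|\pi_\omega(te)\|_{(D)}\le\kappa$ for every $\omega$, and so $\|te\|_{K\wr\Gamma_\infty}\le(1+\varepsilon)\kappa$. By (4), for all large $n$ we have
\begin{equation}\label{EQ:te}
\|te\|_{K\wr\Gamma_n}\le(1+2\varepsilon)\kappa<1-\varepsilon .
\end{equation}

For such an $n$, let $T$ be an operator on $\ell^2(\Gamma_n)$ of norm one and propagation at most $R$. Choose $\omega$ with $\|T-T_\omega\|\le\varepsilon$. If $\|T\|_{(2D)}\le1-5\varepsilon$, then $Z(\omega)=\Gamma_n$ and $\|\pi_\omega(te)\|=\|T_\omega\|\ge1-\varepsilon$, contradicting (\ref{EQ:te}). Therefore $\|T\|_{(2D)}>1-5\varepsilon$. The finitely many remaining groups are exact, so they can be included by enlarging the radius. We conclude the proof by Proposition \ref{prop:Sako}.
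\end{proof}

\section{Open questions}\label{sec:questions}

We end with two questions about products. First, the group $\Lambda$ in Theorem \ref{thm:product} is not exact, and the proof of Corollary \ref{cor:constant} shows that no exact group can take its place. This leaves open the case in which both factors vary:

\begin{Q}
Let $\G$ and $\mathcal H$ be inner exact \'etale group bundles, both with exact fibres. Is $\G\times\mathcal H$ inner exact?
\end{Q}

Our second question asks whether the behaviour of $\Lambda$ characterises non-exactness. Note that our argument relies on the projections supplied by the lamps, which a general group does not have.

\begin{Q}
Let $\Lambda$ be a countable non-exact group. Is there always an inner exact \'etale group bundle $\G$ such that $\G\times\Lambda$ is not inner exact?
\end{Q}

\appendix

\section{Existence of separated labellings}\label{app:colouring}

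Here we prove Proposition \ref{prop:separated}, using the Lov\'asz Local Lemma in the following form.

\begin{lem}[{\cite[Lemma 5.1.1]{AS16}}]\label{lem:LLL}
Consider finitely many events, each determined by some of a family of independent random variables. Write $A\sim A'$ if $A\ne A'$ and they share a variable. Suppose that there are numbers $x_A\in[0,1)$ with $\mathbb P(A)\le x_A\prod_{A'\sim A}(1-x_{A'})$ for every event $A$. Then with positive probability none of the events occurs.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:separated}]
Let $\ell_0$ be the given labelling and $g$ the girth. Colour the unoriented edges independently and uniformly with $Q=(16d^4)^2$ colours. Consider an unordered pair of distinct paths $p=e_1\cdots e_r$ and $p'=e'_1\cdots e'_r$ such that
\[
1\le r<g,\qquad\ell_0(p)=\ell_0(p'),\qquad d(o(p),o(p'))\le2r .
\]
To it we associate the event, said to have \emph{length $r$}, that $e_i$ and $e'_i$ receive the same colour for every $i$. The refined labelling is separated if none of these events occurs.

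We first bound the probability of such an event. We have $e_i\ne e'_i$ for each $i$, since otherwise reducedness would force $p=p'$. Also $e'_i$ is not the reverse of $e_i$, as no letter is its own inverse. Form an auxiliary graph whose vertices are the unoriented edges used by $p$ or $p'$, by joining $e_i$ to $e'_i$ for every $i$. It has $v\ge r$ vertices because $r<g$, and at most $v/2$ components because each component has at least two vertices. The event says that the colouring is constant on each component. So its probability is at most
\[
Q^{-v/2}\le Q^{-r/2}=(16d^4)^{-r}.
\]

Next we count the events of length $k$ which involve a given edge. At most $2kd^{k-1}$ paths of length $k$ pass through that edge. Given one of them, the other path of the pair is determined by its initial vertex, for which there are at most $d^{2k+1}$ choices. So there are at most $2kd^{3k}\le d^{4k}$ such events. Hence an event of length $r$ shares a variable with at most $2rd^{4k}$ events of length $k$.

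Assign the number $x_k=(4d^4)^{-k}$ to the events of length $k$. Since $1-x\ge e^{-2x}$ for $0\le x\le1/2$, we obtain
\[
x_r\prod_{k\ge1}(1-x_k)^{2rd^{4k}}\ge x_r\exp\Big(-4r\sum_{k\ge1}4^{-k}\Big)=x_r\,e^{-4r/3}\ge x_r\,4^{-r}=(16d^4)^{-r}.
\]
Therefore Lemma \ref{lem:LLL} applies, which concludes the proof.
\end{proof}

\end{document}
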